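\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Displacement energy near a Lagrangian 3-sphere]{A short proof of the displacement energy estimates near a Lagrangian 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sun's lower bounds for the energy needed to displace a Lagrangian 3-sphere in a symplectic 6-manifold, or one of the tori $L_\lambda$ near it. We keep Sun's correction of a 4-chain by holomorphic cylinders, but use no $A_\infty$-structure, no virtual perturbation and no Floer cohomology group. The bounds follow from four identities between $8\times 8$ matrices, by differentiating with respect to a local system. The bound for the sphere needs no cylinders at all. The constants also improve.
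\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a closed symplectic manifold and $G=(G_t)_{t\in[0,1]}$ a Hamiltonian with flow $\phi_t$. For a compact set $Y\subset X$ put
$$
\norm{G}_Y=\int_0^1\osc_Y G_t\,dt,\qquad \osc_Y=\max_Y-\min_Y .
$$
We say that $G$ \emph{displaces} $Y$ if $\phi_1(Y)\cap Y=\emptyset$. The infimum of $\norm{G}_X$ over such $G$ is the \emph{displacement energy} $\mathcal{E}_Y$.

For a Lagrangian submanifold, lower bounds come from holomorphic curves. Following Gromov \cite{G}, Chekanov \cite{Ch} bounded the displacement energy by the least area of a holomorphic disk or sphere. Fukaya--Oh--Ohta--Ono \cite{FOOO,FOOO2} took cancellations between disks into account, through the torsion of Floer cohomology. Sun \cite{Sun} went further for tori close to a null-homologous Lagrangian 3-sphere. He deforms Floer theory by a 4-chain bounding the sphere, and compensates for the boundary of the chain by counting cylinders. His proof builds a truncated $A_\infty$-algebra and three Floer complexes, and follows torsion exponents through the maps comparing them. We show that his estimates can be reached without these constructions.

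\subsection{Main results}
Let $\dim X=6$, let $S\subset X$ be a Lagrangian 3-sphere with $[S]=0$ in $H_3(X;\Z)$, and identify a neighborhood $U$ of $S$ with a round disk bundle in $T^*S^3$. The complement of the zero section in $T^*S^3$ is toric. Its moment map extends to a continuous map $\pi$ onto the cone
$$
\{m\in\R^3\mid m_1\geq0,\ -m_2\geq0,\ m_1-m_3\geq0,\ m_3-m_2\geq0\},
$$
with $\pi^{-1}(0)=S$. The tori in question are $L=L_\lambda=\pi^{-1}(\lambda,-\lambda,0)\subset U$.

The disks on $L$ in the local model are known, see \cite[Section 9]{NNU} and \cite{CPU}. For a model almost complex structure, those of Maslov index two form four regular families. Their classes $\beta_1,\dots,\beta_4$ have a common area $E_1=E_{1,\lambda}$, proportional to $\lambda$. Each family counts $+1$ through a point of $L$, and a disk of class $\beta_i$ has intersection number $\delta_{ij}$ with the preimage of the $j$-th facet. In suitable coordinates $\rho=(x,y,z)$ on the space of local systems, the holonomies $\rho(\partial\beta_i)$ are the four terms of
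$$
W_0=x+y^{-1}+xz^{-1}+y^{-1}z=(1+z)(xz^{-1}+y^{-1}).
$$

The preimage in $U$ of the first facet is a cylinder $S^3\times[0,1]$ from $S$ to a sphere in $\partial U$. This sphere bounds in $X$. It therefore bounds in $X\setminus\operatorname{int}U$, because $H_4(U,\partial U)\cong H^2(S^3)=0$. Capping it off there gives a smooth 4-chain $K$ with $\partial K=S$ and $K\cap L=\emptyset$, which we fix.

The hypotheses are those of \cite{Sun}, with the same numbering of items.

\begin{condition}\label{cond}
We are given a compatible almost complex structure $J$ and numbers $E_+\geq E_S>0$. Among $J$-holomorphic curves,
\begin{enumerate}
\item a non-constant disk on $L$ of area $<E_+$ has positive Maslov index;
\item such a disk is regular if its Maslov index is two;
\item a non-constant sphere of area $<E_+$ has $c_1>0$;
\item no non-constant disk on $S$, and no non-constant sphere meeting $S$, has area $<E_S$;
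\item a cylinder from $L$ to $S$ of area $<E_S$ has positive Maslov index.
\end{enumerate}
\end{condition}

For a Maslov two class $\beta$ of area $<E_+$, let $n_\beta$ be the signed number of disks in that class through a generic point of $L$. As in \cite{Sun}, we call $\lambda$ \emph{small} if the Maslov two disks of area $\leq E_1$ are the local ones, with the counts and intersection numbers just described. (If $J$ is the model structure on $U$, this holds for all $\lambda$ below some $\lambda_0$, by the monotonicity lemma.) Let $E_5=E_{5,\lambda}>E_1$ be the least area of a class $\beta\neq\beta_1,\dots,\beta_4$ with $n_\beta\neq0$. If there is none, put $E_5=E_+$.

A cylinder from $L$ to $S$ acquires a disk class when its end on $S$ is filled in. Let $n^{cy}_\beta$ be the signed number of cylinders of Maslov two class $\beta$ through a generic point of $L$, after a small generic perturbation. The signs are those of \cite{Sun}, recalled in Section \ref{sec:standard}.

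\begin{condition}\label{cond+}
In addition to Condition \ref{cond},
\begin{enumerate}
\setcounter{enumi}{5}
\item the Maslov two disks on $L$ of area $\leq E_1$ avoid a neighborhood of $S$;
\item $1+n^{cy}_{\beta_1}+n^{cy}_{\beta_2}-n^{cy}_{\beta_3}-n^{cy}_{\beta_4}\neq0$;
\item $n^{cy}_\beta=0$ for every other Maslov two class of area $\leq E_1$.
\end{enumerate}
\end{condition}

Sun assumes (6) and (8) for all areas below $E_5$. We need them only up to $E_1$.

\begin{theorem}\label{main}
Let $\lambda$ be small and let $L_\lambda$ satisfy Condition \ref{cond+}. If $G$ displaces $L_\lambda$, then
\begin{align}
\norm{G}_X&\geq E_5,\label{first}\\
\norm{G}_X+\norm{G}_S&\geq\min\{E_S+E_5-E_1,\ 2(E_5-E_1),\ E_+\}.\label{second}
\end{align}
The first inequality needs only $(1)$--$(3)$.
\end{theorem}

This contains \cite[Theorem 1.4]{Sun}, where the left side of \eqref{second} is $\norm{G}_X+2\norm{G}_S$.

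\begin{corollary}\label{sphere}
Suppose that, for all $\lambda$ near $0$, $\lambda$ is small and $L_\lambda$ satisfies $(1)$--$(3)$. If $G$ displaces $S$, then
$$
\norm{G}_X\geq\norm{G}_S\geq\limsup_{\lambda\to0}E_{5,\lambda}.
$$
\end{corollary}

In particular $\norm{G}_X+2\norm{G}_S\geq3\limsup E_{5,\lambda}$. This contains \cite[Corollary 1.5]{Sun}, which has the factor $2$ and stronger hypotheses. The other results of \cite{Sun} are neither used nor reproved here.

\subsection{Method and earlier work}
We work on one free module of rank eight. Counting strips gives a matrix $D(\rho)$ whose square is, up to a constant and high order terms, a potential function $F(\rho)$. At a critical point of $F$, the three derivatives $\partial_iD$ anticommute with $D$. They generate the module from a vector that $D$ kills, so $D$ vanishes there to high order. On the other hand, a displacing Hamiltonian gives a matrix $Q$ with $DQ+QD\approx\id$, whose size is controlled by the energy. These two facts are incompatible when the energy is too small.

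The correction of $K$ by curves with a hole on $S$ is due to Sun. So are the appearance of $\norm{G}_S$ in the energy of such curves and the determinant in Section \ref{sec:second}. Related uses of cylinders occur in \cite{BC,ES}. The view of the Floer differential as a matrix factorization with Koszul leading term comes from Oh \cite{Oh1} and Cho--Hong--Lau \cite{CHL}; see also \cite{Sm}. Differentiating a matrix factorization is a familiar device in algebra, see \cite{D}. Here it replaces the product structure and the divisor axiom, by which the vanishing at critical points is usually proved. The homotopy $Q$ goes back to \cite{G,Ch,Oh3}, and \eqref{first} is an instance of the principle in \cite{FOOO2}. The corollary rests on an observation of Usher \cite{U}.

Section 2 contains the algebra, Section 3 constructs the matrices, and Section 4 proves the estimates.

\section{Preliminaries}

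Let $\Lambda$ be the Novikov field of series $\sum a_jT^{\nu_j}$, with $a_j\in\mathbb{C}$ and real $\nu_j\to+\infty$. Its valuation $v$ is the least exponent that occurs. Put $\Lambda_0=\{v\geq0\}$ and $\Lambda_+=\{v>0\}$. A \emph{local system} is a homomorphism $\rho\colon H_1(L;\Z)\to\Lambda_0^\times$, written $\rho=(\rho_1,\rho_2,\rho_3)=(x,y,z)$.

Our matrices have entries that are Laurent polynomials in $\rho$ over $\Lambda$. We write $A\equiv_bB$ if every coefficient of $A-B$ has valuation $>b$. This relation is preserved by $\partial_i=\partial/\partial\rho_i$ and by evaluation at a local system.

Let $C$ be the exterior algebra over $\Lambda_0$ on generators $e_1,e_2,e_3$. For a local system $\rho'$ put
$$
d_0=\sum_{i=1}^3(\rho_i/\rho_i'-1)\,e_i\wedge{} .
$$

\begin{lemma}\label{koszul}
Let $D(\rho)=d_0+D_+$, where $D_+$ lowers degree and has coefficients in $\Lambda_+$. If $\partial_i(D^2)(\rho')\equiv_b0$ for $i=1,2,3$, then $D(\rho')\equiv_b0$.
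\end{lemma}

\begin{proof}
Evaluate everything at $\rho'$, and put $A_i=\partial_iD$. Modulo $\Lambda_+$, the operator $A_i$ is a unit times $e_i\wedge{}$. Since $\Lambda_0$ is a local ring, the eight vectors $A_{i_1}\cdots A_{i_j}1$ with $i_1<\dots<i_j$ form a basis of $C$. The hypothesis says that $DA_i+A_iD\equiv_b0$. Also $D1=0$, because $d_0$ vanishes at $\rho'$ and $D_+$ lowers degree. Hence
$$
DA_{i_1}\cdots A_{i_j}1\equiv_b(-1)^jA_{i_1}\cdots A_{i_j}D1=0 .\qedhere
$$
\end{proof}

\section{A deformed Floer operator}

Throughout this section $G$ displaces $L$.

\subsection{Disks, strips and markings}
Identify $L$ with $(\R/2\pi\Z)^3$ according to our coordinates, and let $f=-\sum\cos\theta_i$. Choose a Weinstein neighborhood $\mathcal{N}$ of $L$ disjoint from $K$. Extend $f$ to $X$ by pulling it back to $\mathcal{N}$ and cutting off. For small $\epsilon>0$, the chords of $\epsilon f$ with ends on $L$ are the constant paths at the eight critical points. We identify these with the monomial basis of $C$, so that the degree $\abs{p}$ is the Morse index.

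Our domains are the upper half-plane and the strip $\R\times[0,1]$, with coordinate $\tau+it$. Their boundary, which we call the \emph{outer boundary}, is always mapped to $L$. A \emph{marking} is a closed round disk $B$ in the interior of the domain, with center $a$ and radius $r\geq0$. We write $\ell>r$ for the distance from $a$ to the outer boundary. A \emph{marked map} is one of the following.
\begin{itemize}
\item If $r=0$, it is a map $u$ on the whole domain with $u(a)\in K$.
\item If $r>0$, it is a map $u$ on the complement of $\operatorname{int}B$ with $u(\partial B)\subset S$.
\end{itemize}
A map without marking is called \emph{plain}. As $S$ is 2-connected, a hole can be filled by a disk in $S$, uniquely up to homotopy. So each map below has a class in $H_2(X,L)$, an area $\omega(u)$, and an even Maslov index $\mu(u)$.

We consider solutions of
\begin{equation}\label{floer}
\partial_\tau u+J_{\tau,t}(u)\bigl(\partial_tu-X_H(u)\bigr)=0,\qquad E(u):=\int\abs{\partial_\tau u}^2<\infty,
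\end{equation}
where $J_{\tau,t}$ is close to $J$. There are three kinds, each plain or marked.
\begin{itemize}
\item \emph{Disks.} The domain is the half-plane, $H=0$, and $u(\infty)$ is a given point of $L$. Plain disks are taken up to the automorphisms fixing $\infty$. Marked disks have $a=i$.
\item \emph{Strips.} Here $H=\epsilon f$. Solutions are taken up to translation, which also moves the marking.
\item \emph{Continuation strips.} These are pairs $(R,u)$ with $R\geq0$ and
$$
H=\epsilon f+\chi_R(\tau)(G_t-\epsilon f).
$$
The functions $\chi_R\colon\R\to[0,1]$ have compact support, depend smoothly on $R$, and first rise and then fall. We require $\chi_0=0$, and $\chi_R=1$ on $[-R,R]$ for $R\geq1$.
\end{itemize}
A solution on the strip runs from a critical point $p$ to a critical point $q$. We choose the direction so that its index is
$$
\ind u=\abs{q}-\abs{p}+\mu(u).
$$
The expected dimensions of the three kinds of moduli space are $\mu-2$, $\ind-1$ and $\ind+1$. A marking does not change them. For $r=0$ it adds two parameters and a condition of codimension two. For $r>0$ it adds three parameters and lowers the Fredholm index by three.

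\subsection{Energy and positivity}

\begin{lemma}\label{energy}
We have $E(u)\leq\omega(u)+2\epsilon\osc_Xf+N$. Here $N=0$ for strips, $N=\norm{G}_X$ for plain continuation strips, and $N=\norm{G}_X+\norm{G}_S$ for marked continuation strips.
\end{lemma}

\begin{proof}
With the convention $\omega(X_H,\cdot)=dH$, equation \eqref{floer} gives $E(u)=\omega(u)+\int dH(\partial_\tau u)$. Integrate first along a horizontal line. If the line meets a hole, an interval $(\tau_-,\tau_+)$ is missing, and its endpoints are mapped to $S$.

The term $\epsilon f$ contributes at most $\epsilon\osc_Xf$, since $f$ vanishes on $S$. For the other term let $g=G_t-\epsilon f-\min_SG_t$. Then $\min_Xg\leq0\leq\max_Xg$, and $0\leq g\leq\osc_SG_t$ on $S$. Integration by parts gives
$$
\int\chi_R\,\partial_\tau(g\circ u)\,d\tau=-\int\chi_R'\,g(u)\,d\tau+\chi_R(\tau_-)g(u(\tau_-))-\chi_R(\tau_+)g(u(\tau_+)).
$$
The first term on the right is at most $\osc_Xg$, because $\chi_R$ rises and falls by at most $1$. The last two occur only at a hole, and their sum is at most $\osc_SG_t$. Now integrate over $t$.
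\end{proof}

\begin{lemma}\label{bounded}
Among solutions of bounded energy, $R$ is bounded and $r/\ell$ is bounded away from $1$.
\end{lemma}

\begin{proof}
The Hamiltonian $G$ has no chord with ends on $L$. By Arzel\`a--Ascoli there is $c>0$ with $\int_0^1\abs{\dot\gamma-X_{G_t}(\gamma)}^2dt\geq c$ for all paths $\gamma$ with ends on $L$. A hole has width less than $1$, so $E(u)\geq c(2R-1)$ for $R\geq1$.

Next consider the vertical segments from $\partial B$ to the nearest outer boundary line. They have lengths $\ell-\sqrt{r^2-s^2}$, for $\abs{s}<r$, and their images join $S$ to $L$. By Cauchy--Schwarz, the integral of $\abs{\partial_tu}^2$ over their union is at least
$$
\operatorname{dist}(L,S)^2\int_{-r}^{r}\frac{ds}{\ell-\sqrt{r^2-s^2}},
$$
which tends to infinity as $r/\ell\to1$. But the union has bounded area, so by \eqref{floer} the same integral is at most $2E(u)$ plus a constant.
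\end{proof}

We use Gromov--Floer compactness in its usual form \cite{MS,Liu}. By Lemma \ref{bounded}, a sequence of solutions of bounded energy has a subsequence converging to a broken solution with sphere and disk bubbles, in the same homology class. A hole may shrink to an interior node, and if $\ell\to0$ the marking passes to a disk bubble. If also $\epsilon\to0$, a sequence of strips converges to holomorphic curves joined by gradient lines in $L$ \cite{Oh2}.

\begin{lemma}\label{positive}
Fix $A<E_+$ and $A_S<E_S$. If $\epsilon$ and the perturbation of $J$ are small enough, the following hold.
\begin{enumerate}
\item[(a)] Non-constant spheres of area $\leq A$ have $c_1\geq1$, and non-constant disks on $L$ of area $\leq A$ have $\mu\geq2$. Disks on $S$ of area $\leq A_S$ are constant.
\item[(b)] A plain strip of energy $\leq A$ either stays in $\mathcal{N}$, so that $\mu=\omega=0$, or has $\mu\geq2$ and $\omega>0$.
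\item[(c)] A marked disk or marked strip of energy $\leq A_S$ has $\mu\geq2$ and $\omega>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise take a convergent sequence of counterexamples, with $\epsilon$ and the perturbation tending to zero. A limit of non-constant disks on $S$ would contradict $(4)$.

In the other cases the limit consists of $J$-holomorphic spheres, disks on $L$, disks on $S$, at most one cylinder from $L$ to $S$, and gradient lines in $L$. The disks on $S$ are constant by $(4)$. By $(1)$, $(3)$ and $(5)$, each non-constant curve contributes at least $2$ to $\mu$ and a positive amount to $\omega$. There is at least one such curve. This is clear in (a). In (b) and (c) it holds because the maps leave $\mathcal{N}$; a marked map does so since it meets $K\supset S$.
\end{proof}

\subsection{Transversality, gluing and signs}\label{sec:standard}
We work under the energy bounds of Lemma \ref{positive}. Take a generic $J'$ near $J$, and use it for plain disks and along every outer boundary. Then choose domain-dependent structures near $J$ for marked disks, plain strips, marked strips, plain continuation strips and marked continuation strips, in this order. For the two kinds of strips they are translation invariant.

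Each choice is generic, subject to the usual requirement \cite[Section 9]{Se} that it converge to the earlier choices when the domain degenerates. In particular, as $\ell\to0$ it tends to the plain choice away from $a$, and to the choice for marked disks after rescaling by $1/\ell$. At $R=0$ it is the choice for strips. It is also defined on the filled-in domain, smoothly in $r\geq0$.

We use two more standard facts.

\smallskip
\noindent\textbf{Transversality} \cite{FHS,MS}. \emph{For generic choices, the moduli spaces of Maslov two disks, of strips and of continuation strips are regular. Evaluation at $a$ is transverse to $S$ and to the simplices of $K$. Configurations with a sphere bubble have codimension at least two.}
\smallskip

The classical arguments apply for the following reasons. Plain Maslov two disks are simple, by Lemma \ref{positive}(a) and Lazzarini's theorem \cite{La} that the class of a disk is a positive integer combination of classes of simple curves. In all other cases $J_{\tau,t}$ depends on the domain, and $\partial_\tau u\not\equiv0$ except for the constant solutions, which are regular. Finally, all spheres have $c_1>0$, so replacing a multiple cover by its underlying simple sphere only lowers the dimension.

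\smallskip
\noindent\textbf{Gluing} \cite{Oh1,MS,Liu}. \emph{Consider an isolated configuration of two regular components, joined at a critical point of $f$ or at a node where their evaluation maps are transverse. For each small value of the gluing parameter there is exactly one solution near it, and these solutions form one end of the corresponding one-dimensional moduli space.}
\smallskip

Let us apply this at $r=0$; compare \cite[Section 7.4.1]{FOOO} and \cite{ES}. Take an isolated solution with $u(a)\in S$, and attach to it the constant map $\{\abs{\zeta}\leq1\}\to\{u(a)\}$ at $\zeta=0$. The constant disks on $S$ are regular and form a copy of $S$, so the evaluation maps are transverse. Smoothing the node by $\zeta\cdot(\tau+it-a)=r$ produces exactly the domain with a hole of radius $r$.

Thus, in a one-dimensional moduli space, the ends where $r\to0$ correspond bijectively to the ends where $r=0$ and $u(a)$ reaches $\partial K$. We join the two parts at these points. The interior faces of $K$ are joined in pairs in the same way. From now on, none of these points counts as an end.

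Both $L$ and $S$ are spin. Plain solutions are oriented in the usual way \cite[Chapter 8]{FOOO}. The linearized problem of a marked map, including the parameters of the marking, differs from that of the filled-in map by the virtual vector space
$$
\R^2_a\oplus TK\ominus TX\quad(r=0),\qquad\R^2_a\oplus(TS\oplus\R_r)\ominus TX\quad(r>0).
$$
The second formula is linear gluing at the node just described. Orient $TS\oplus\R_r$ as a collar that continues $K$ beyond its boundary. Then the orientations agree across $r=0$. Both virtual spaces have dimension zero and are attached in the interior of the domain. They therefore commute, without sign, with breaking and with bubbling at the outer boundary. So the ends of marked moduli spaces obey the same sign rules as those of plain ones.

\subsection{Holomorphic disks and cylinders}
Fix numbers $\delta>0$ and $b$ with
\begin{equation}\label{range}
\norm{G}_X+\norm{G}_S<b<\min\{E_+,E_S+\delta\}.
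\end{equation}
Everything below that concerns only plain solutions needs just $(1)$--$(3)$ and the weaker assumption
\begin{equation}\label{range0}
\norm{G}_X<b<E_+ .
\end{equation}
Choose $\eta>0$ so small that these inequalities persist when $b$ is replaced by $b\pm\eta$. Apply Lemma \ref{positive} with $A=b+\eta$ and $A_S=b-\delta+\eta$, taking $2\epsilon\osc_Xf\leq\eta$. Then make the choices of Section \ref{sec:standard}, generic also with respect to the critical points of $f$.

Define Laurent polynomials by counting Maslov two disks through a generic point of $L$:
$$
W(\rho)=\sum_{\substack{u\text{ plain}\\ \omega(u)\leq b}}\pm T^{\omega(u)}\rho(\partial u),\qquad
V(\rho)=\sum_{\substack{u\text{ marked}\\ \omega(u)\leq b-\delta}}\pm T^{\omega(u)}\rho(\partial u).
$$
These sums are finite, and do not depend on the point or on the small perturbation. Indeed, consider a generic path of choices. The hole cannot reach the outer boundary, no disk bubbles off on $S$, and sphere bubbles have codimension two. A splitting into two disks on $L$ would give $\mu\geq4$ by Lemma \ref{positive}. So the parametrized moduli space is a compact cobordism.

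For $b\geq E_1$, the definition of $E_5$ gives
\begin{equation}\label{W}
W=T^{E_1}\bigl(W_0+T^{E_5-E_1}W_1\bigr),
\end{equation}
where $W_1$ has coefficients in $\Lambda_0$, and $W_1=0$ if $b<E_5$.

Now let $b-\delta\geq E_1$. In areas $\leq E_1$ no Maslov two disk meets $S$, by $(6)$, so the parts $r=0$ and $r>0$ of $V$ are separately invariant. The first counts the local disks weighted by their intersection numbers with $K$, and equals $T^{E_1}x$. The second counts cylinders. Hence $(8)$ gives
\begin{equation}\label{V}
T^{-E_1}V\equiv_0V_0:=c_1x+c_2y^{-1}+c_3xz^{-1}+c_4y^{-1}z,
\end{equation}
with $c_1=1+n^{cy}_{\beta_1}$ and $c_i=n^{cy}_{\beta_i}$ for $i=2,3,4$.

\subsection{Four identities}
Fix paths in $L$ from the minimum of $f$ to the other critical points. They close up the boundary arcs $u(\cdot,0)$ and $u(\cdot,1)$ of a solution on the strip to classes $\partial_0u,\partial_1u\in H_1(L;\Z)$. Fix a local system $\rho'$, and give $u$ the weight
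$$
\pm\,T^{\omega(u)}\,\rho(\partial_0u)\,\rho'(\partial_1u)^{-1}.
$$
Define four endomorphisms of $C\otimes\Lambda$ by summing these weights over the following solutions.
$$
\begin{array}{c|l|c|l}
 &\text{solutions}&\text{index}&\text{area}\\ \hline
d&\text{plain strips}&1&\omega\leq b\\
\kappa&\text{marked strips}&1&\omega\leq b-\delta\\
h&\text{plain continuation strips}&-1&\omega\leq0\\
k&\text{marked continuation strips}&-1&\omega\leq-\delta
\end{array}
$$
By Lemma \ref{energy}, under these area bounds plain solutions have energy $\leq A$ and marked ones have energy $\leq A_S$. Since $E(u)\geq0$, the same lemma shows that every continuation strip has area $\geq-b$.

\begin{proposition}\label{identities}
The four sums are finite. The operators $d-d_0$ and $\kappa$ lower degree and have coefficients in $\Lambda_+$. The coefficients of $h$ and $k$ have valuation $\geq-b$. With a sign $\sigma=\pm1$ fixed by the conventions,
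\begin{align}
d^2&\equiv_b\sigma\bigl(W(\rho)-W(\rho')\bigr)\id,\label{i1}\\
d\kappa+\kappa d&\equiv_{b-\delta}\sigma\bigl(V(\rho)-V(\rho')\bigr)\id,\label{i2}\\
dh+hd&\equiv_0\id,\label{i3}\\
dk+kd+\kappa h+h\kappa&\equiv_{-\delta}0.\label{i4}
\end{align}
\end{proposition}

\begin{proof}
Consider a moduli space of dimension zero or one, under the area bound in the corresponding row of the table. By Lemma \ref{bounded}, $R$ is bounded and the hole does not touch the outer boundary. There are no disk bubbles on $S$ by Lemma \ref{positive}(a), and no sphere bubbles by transversality. The locus $r=0$ has been glued.

So the only degenerations are breaking and bubbling at the outer boundary, the latter including the case $\ell\to0$. By Lemma \ref{positive}, each disk bubble, plain or marked, carries away Maslov index at least $2$. By regularity, a continuation strip has index $\geq-1$, and a non-constant strip has index $\geq1$. A marked strip is never constant. Adding up indices, we find:
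\begin{itemize}
\item Strips of index $1$ and continuation strips of index $-1$ do not degenerate. Hence the four sums are finite.
\item A strip of index $2$ either breaks into two strips of index $1$, or degenerates to a constant strip with one Maslov two disk attached at $t=0$ or $t=1$.
\item A continuation strip of index $0$ either breaks into a strip of index $1$ and a continuation strip of index $-1$, in either order, or reaches $R=0$. A solution of index $0$ at $R=0$ is constant, and in particular plain.
\end{itemize}
In the marked case, exactly one piece carries the marking. By gluing, each of these configurations is the limit of exactly one end, and weights multiply. The pieces obey the area bounds in the table, because strips have area $\geq0$ and continuation strips have area $\geq-b$.

The signed number of ends is zero. For plain strips of index $2$ this is \eqref{i1}: the disks at $t=0$ give $W(\rho)$, and those at $t=1$ give $W(\rho')$ with the opposite sign, as in \cite{Oh1,CHL}. For marked strips the disk carries the marking, and we get \eqref{i2}. Plain continuation strips give \eqref{i3}, with the identity coming from $R=0$. Marked continuation strips give \eqref{i4}.

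It remains to describe $d$ and $\kappa$. The strips inside $\mathcal{N}$ define the local Floer complex. For small $\epsilon$, a change of almost complex structure identifies it with the Morse complex of $f$ \cite{F,Oh2}, here twisted by $\rho/\rho'$. This identification is the identity matrix. Indeed, $f$ takes the same value at critical points of equal index, so the solutions of index zero that define it have zero energy. The twisted Morse differential of $f$ is the tensor product of three differentials on the circle, and equals $d_0$ for suitable reference paths.

Every other strip counted by $d$ or $\kappa$ has $\omega>0$ and $\mu\geq2$, by Lemma \ref{positive}. For such a strip $\abs{q}=\abs{p}+1-\mu<\abs{p}$.
\end{proof}

\section{Estimates of displacement energy}

Both estimates come from the following statement. Note that $W$, $V$ and the moduli spaces do not depend on $\rho'$, so we may choose $\rho'$ last.

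\begin{proposition}\label{criterion}
Let $G$ displace $L$, and put $F=W+wV$. Assume either that \eqref{range0} holds and $w=0$, or that \eqref{range} holds, $v(w)\geq\delta$ and $2\delta>b$. Then no local system $\rho'$ satisfies $\nabla F(\rho')\equiv_b0$.
\end{proposition}

\begin{proof}
Put $D=d+w\kappa$ and $Q=h+wk$. By Proposition \ref{identities},
$$
D^2\equiv_b\sigma\bigl(F(\rho)-F(\rho')\bigr)\id,\qquad DQ+QD\equiv_0\id .
$$
The terms quadratic in $w$ drop out, because their valuations are at least $2\delta>b$ and $2\delta-b>0$ respectively.

Suppose that $\nabla F(\rho')\equiv_b0$. The first relation and Lemma \ref{koszul} give $D(\rho')\equiv_b0$. The coefficients of $Q$ have valuation $\geq-b$, so $DQ+QD\equiv_00$ at $\rho'$. This contradicts the second relation.
\end{proof}

\subsection{First estimate}
Suppose that $\norm{G}_X<E_5$, and choose $b$ with $\max\{\norm{G}_X,E_1\}<b<E_5$. Then \eqref{range0} holds, and $W=T^{E_1}W_0$ by \eqref{W}. But
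$$
\nabla W_0=\bigl(1+z^{-1},\ -(1+z)y^{-2},\ y^{-1}-xz^{-2}\bigr)
$$
vanishes at $(1,1,-1)$. This contradicts Proposition \ref{criterion} with $w=0$, and proves \eqref{first}.

\subsection{Second estimate}\label{sec:second}
Put $\delta=E_5-E_1$. If \eqref{second} fails, choose $b$ with
$$
\norm{G}_X+\norm{G}_S<b<\min\{E_S+\delta,\ 2\delta,\ E_+\}.
$$
By the first estimate $b>E_5$. Hence $b-\delta>E_1$, and both \eqref{W} and \eqref{V} apply. Consider
$$
\Phi(w,y,z)=T^{-E_1}\,\nabla(W+wV)(1,y,z),
$$
a triple of Laurent polynomials over $\Lambda_0$, polynomial in $w$. At $\xi_0=(0,1,-1)$ we have $\Phi(\xi_0)\in T^\delta\Lambda_0^3$, by \eqref{W}. Modulo $\Lambda_+$, the Jacobian matrix $M$ of $\Phi$ at $\xi_0$ has columns $\nabla V_0$, $\partial_y\nabla W_0$ and $\partial_z\nabla W_0$:
$$
M\equiv_0\begin{pmatrix}c_1-c_3&0&-1\\ c_4-c_2&0&-1\\ c_4-c_3&-1&-2\end{pmatrix},\qquad\det M\equiv_0-(c_1+c_2-c_3-c_4).
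$$
By $(7)$, $M$ is invertible over $\Lambda_0$. One step of Newton's method suffices. Let
$$
(w,y,z)=\xi_0-M^{-1}\Phi(\xi_0)\in\xi_0+T^\delta\Lambda_0^3 .
$$
Then $v(w)\geq\delta$, the elements $y$ and $z$ are units, and $\Phi(w,y,z)\in T^{2\delta}\Lambda_0^3$ by Taylor's formula. Since $2\delta>b$, the local system $\rho'=(1,y,z)$ contradicts Proposition \ref{criterion}. This proves \eqref{second}, and with it Theorem \ref{main}. \qed

\subsection{The sphere}
We prove Corollary \ref{sphere}. A Hamiltonian that displaces $S$ also displaces a neighborhood of $S$, and hence $L_\lambda$ for all $\lambda$ near $0$. So \eqref{first} gives $\mathcal{E}_S\geq\limsup E_{5,\lambda}$.

It remains to show that $\norm{G}_S\geq\mathcal{E}_S$ whenever $G$ displaces $S$. This is due to Usher \cite{U}, and the argument is short. The isotopy $\phi_t^{-1}$ also displaces $S$. It is generated by $-G_t\circ\phi_t$, whose oscillation on $S_t=\phi_t^{-1}(S)$ equals $\osc_SG_t$. Subtract a function of $t$ so that this Hamiltonian vanishes at a point of $S_t$, and cut it off outside a small neighborhood of $S_t$. The result still moves $S$ along $S_t$, and its norm $\norm{\cdot}_X$ is arbitrarily close to $\norm{G}_S$. \qed

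\end{document}
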